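\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Ess}{{\mathcal{E}ss}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Fl}{{Fl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bpi}{\bar\pi}

\begin{document}
\title[A Littlewood--Richardson rule for vexillary loci]
{A Littlewood--Richardson rule for aligned vexillary degeneracy loci in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a positive combinatorial rule for the product of the Grothendieck polynomials of two
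vexillary permutations whose essential sets lie, after a translation, on one lattice path. The
rule covers the square of every vexillary Grothendieck polynomial, all products of two
Grassmannian ones, and all products of two inverse Grassmannian ones. It shows that these
structure constants are in $\#\mathrm P$. The proof rests on a counting formula, valid in every
Lie type, which recovers the $K$-theory class of a multiplicity-free subvariety of a flag
variety from its cohomology class.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\Fl_N$ be the variety of complete flags $F_\bullet$ in $\CC^N$, and let
$K_q=\langle e_{q+1},\dots,e_N\rangle$. A permutation $w\in S_N$ determines the degeneracy locus
\[
X_w=\{F_\bullet\in \Fl_N \mid \rk(F_p\to \CC^N/K_q)\le r_w(p,q)\ \text{ for all } p,q\},
\]
where $r_w(p,q)=\#\{i\le p\mid w(i)\le q\}$. Its class in connective $K$-theory is represented
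by the Grothendieck polynomial $G_w$ \cite{LS,FL}. When $w$ is vexillary, that is, avoids the
pattern $2143$, Hudson--Matsumura \cite{HM} and Anderson \cite{An} expressed this class as a
determinant. This is the Giambelli formula for vexillary loci. The subject of this paper is the
corresponding Littlewood--Richardson problem. Write
\begin{equation}\label{eqC}
G_uG_v=\sum_w \beta^{\ell(w)-\ell(u)-\ell(v)}\,c_{u,v}^w\,G_w .
\end{equation}
Brion \cite{BrPos} proved that $c_{u,v}^w\ge 0$ by means of a vanishing theorem, and one would
like to know what these numbers count. Our main result (Theorem \ref{thmMain}) answers this for
arbitrary $w$ whenever $u$ and $v$ are \emph{aligned}, meaning that the essential set of $u$ and
a translate of the essential set of $v$ lie on a common lattice path.

In cohomology, where $\ell(w)=\ell(u)+\ell(v)$, Hodges and Yin \cite{HY} recently proved that
all the numbers $c_{u,v}^w$ are in $\#\mathrm P$; see also the nonnegative formula of Spink and
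Tewari \cite{ST}. These results do not address the terms of \eqref{eqC} that involve $\beta$.
For those terms, positive rules are known for Grassmannians (Buch \cite{Bu}), for Pieri products
(Lenart--Sottile \cite{LeS}), and for flag varieties with at most three steps and permutations
with separated or almost separated descents (Knutson--Zinn-Justin \cite{KZ1,KZ3}). Two aligned
permutations can have arbitrarily many descents, and these may coincide or interleave. For
example, every vexillary permutation is aligned with itself, and any two inverse Grassmannian
permutations are aligned. In the latter case a rule in cohomology was given by Pechenik and
Weigandt \cite{PW}, building on Wyser \cite{Wy}, and one in equivariant cohomology by
Chen--Fan--Xiong--Yao \cite{CFXY}. Theorem \ref{thmMain} therefore treats in one formula the
products considered by Buch and the $K$-theoretic version of those considered by Pechenik and
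Weigandt. We do not obtain a rule for all pairs $u,v$, or even for all vexillary pairs.

The products in question are far from multiplicity-free, but we factor them into steps that
are. Several ingredients come from earlier work. Brion \cite{BrMF} showed that a
multiplicity-free subvariety degenerates to a reduced union of Schubert varieties, and Knutson
\cite{Kn} deduced that its $K$-theory class is given by a M\"obius function. We replace the
M\"obius function by a count of walks (Proposition \ref{propWalk}); the recursion is modelled on
the vertex decomposition of subword complexes \cite{KM}. The identification of certain
Richardson varieties with orbit closures indexed by clans is due to Wyser \cite{Wy}. Setting a
variable to zero in a Schubert or Grothendieck polynomial, and the relation of this operation to
Pieri products, were studied by Bergeron--Sottile \cite{BS} and Lenart--Robinson--Sottile
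\cite{LRS}. The determinant of \cite{HM} is what connects these ingredients to vexillary loci.

Section \ref{SecK} collects the facts we need about $K$-theory. Section \ref{SecVex} introduces
aligned pairs and shows that they are simultaneous specializations of inverse Grassmannian
pairs. In Section \ref{SecMain} we state and prove the rule. Section \ref{SecGro} gives special
cases and the consequence for complexity, and Section \ref{SecTypes} treats multiplicity-free
products in other Lie types.

All varieties are over $\CC$, and subvarieties are closed and irreducible.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$K$-theory and Grothendieck polynomials}\label{SecK}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $X=G/B$ be a flag variety; until Section \ref{SecTypes} only $X=\Fl_N$ is needed. Let $X_w$
be the Schubert variety of codimension $\ell(w)$, and let $Z_w$ be the opposite Schubert variety
of dimension $\ell(w)$. For a simple reflection $s_i$, let $p_i:X\to G/P_i$ be the associated
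$\PP^1$-bundle. For $Y\subset X$ put
\[
Y^{(i)}=p_i^{-1}(p_i(Y)).
\]
The operator $p_i^*p_{i*}$ is denoted by $\partial_i$ on $H^*(X)$ and by $\pi_i$ on $K(X)$, and
we set $\bpi_i=\pi_i-1$. We use the following standard facts, for which see
\cite{BrLec,BK,KK}.
\begin{enumerate}[(F1)]
\item For the pairing $\chi(\xi\cdot\eta)$ on $K(X)$, the basis $[\OO_{X_w}]$ is dual to
$[\OO_{Z_w}(-\partial Z_w)]$, and the basis $[\OO_{X_w}(-\partial X_w)]$ is dual to
$[\OO_{Z_w}]$.
\item The operator $\pi_i$ is self-adjoint, and $\pi_i[\OO_{Z_w}]=[\OO_{Z_w^{(i)}}]$. If
$ws_i>w$, then $\bpi_i[\OO_{Z_w}(-\partial Z_w)]=[\OO_{Z_{ws_i}}(-\partial Z_{ws_i})]$. In
cohomology, $\partial_i[X_w]$ is $[X_{ws_i}]$ if $ws_i<w$ and is zero otherwise.
\item The structure sheaf of a reduced union $D$ of varieties $X_w$ has class
$\sum_{X_w\subset D}[\OO_{X_w}(-\partial X_w)]$.
\item The intersection of two Schubert varieties for opposite flags is empty, or is reduced and
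irreducible. In both $H^*(X)$ and $K(X)$ its class is the product of the two Schubert classes.
\end{enumerate}

A \emph{sorting word} for $w$ is a sequence $(i_1,\dots,i_L)$ with $L=\ell(w)$ and
$ws_{i_1}\cdots s_{i_L}=1$. By (F1) and (F2), the coefficient of $[\OO_{X_w}]$ in a class $\xi$
is
\begin{equation}\label{eqCoef}
\rk\bigl(\bpi_{i_L}\cdots\bpi_{i_1}\xi\bigr).
\end{equation}

The polynomials $G_w$, $w\in S_\infty$, form a basis of $\ZZ[\beta][x_1,x_2,\dots]$ over
$\ZZ[\beta]$. They are homogeneous if $\deg\beta=-1$, so nothing is lost by setting $\beta=-1$,
and we do so in all proofs. The homomorphism to $K(\Fl_N)$ that sends $x_i$ to
$1-[F_i/F_{i-1}]$ for $i\le N$, and to $0$ for $i>N$, takes $G_w$ to $[\OO_{X_w}]$ if
$w\in S_N$ and to $0$ otherwise \cite{FL,Bu}. On polynomials we have
\[
\bpi_if=(1-x_i)\,\frac{f-s_if}{x_i-x_{i+1}} .
\]
Write $[G_w]f$ for the coefficient of $G_w$ in $f$. Then \eqref{eqCoef}, for large $N$, says
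that
\begin{equation}\label{eqCoefPoly}
[G_w]f=\bigl(\bpi_{i_L}\cdots\bpi_{i_1}f\bigr)(0,0,\dots).
\end{equation}

For $j\ge1$ define
\[
(R_jf)(x_1,x_2,\dots)=f(x_1,\dots,x_{j-1},0,x_j,x_{j+1},\dots).
\]

\begin{lem}\label{lemZero}
Let $N=m+a$, let $1\le j_1<\dots<j_a\le N$, and let $w\in S_m$. Define $\widetilde w\in S_N$ by
placing $a,a-1,\dots,1$ in the positions $j_1,\dots,j_a$, and placing $w(1)+a,\dots,w(m)+a$ from
left to right in the remaining positions. Then for every polynomial $f$,
\[
[G_w]\,R_{j_1}\cdots R_{j_a}f=[G_{\widetilde w}]\Bigl(f\prod_{t=1}^a x_1x_2\cdots x_{j_t-1}\Bigr).
\]
\end{lem}

\begin{proof}
Setting $x_i=0$ in $\bpi_i(x_if)$ gives $(s_if)|_{x_i=0}$. Thus $R_{i+1}f=R_i\bpi_i(x_if)$.
Multiplication by $x_h$ commutes with $\bpi_i$ for $h<i$, so by induction
\[
R_jf=R_1\bpi_1\cdots\bpi_{j-1}(x_1\cdots x_{j-1}f).
\]
We also have $\bpi_iR_1=R_1\bpi_{i+1}$. Let $w'$ be obtained from $w$ by adding $1$ to every
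value and inserting the value $1$ in position $j$. If $(i_1,\dots,i_L)$ is a sorting word for
$w$, then $(j-1,\dots,1,i_1+1,\dots,i_L+1)$ is one for $w'$. Hence \eqref{eqCoefPoly} gives
\[
[G_w]R_jf=[G_{w'}](x_1\cdots x_{j-1}f).
\]
Apply this for $j=j_1,\dots,j_a$ in turn, and note that multiplication by
$x_1\cdots x_{j_t-1}$ commutes with $R_j$ for $j>j_t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Aligned vexillary permutations}\label{SecVex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The essential set of a permutation $u$ is
\[
\Ess(u)=\{(p,q)\mid u(p)>q\ge u(p+1),\ \ u^{-1}(q)>p\ge u^{-1}(q+1)\}.
\]
Call a subset of $\ZZ^2$ a \emph{chain} if it has no two points $(p,q)$, $(p',q')$ with $p<p'$
and $q<q'$. By \cite{Fu}, $u$ is vexillary if and only if $\Ess(u)$ is a chain. In that case $u$
has a shape $\lambda(u)$, the partition whose corners are the boxes
$(p-r_u(p,q),\,q-r_u(p,q))$ for $(p,q)\in\Ess(u)$. If $u\in S_m$, then $p+q-r_u(p,q)\le m$ for
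$p,q\le m$, and therefore
\begin{equation}\label{eqStair}
\lambda(u)_i\le m-i\qquad(1\le i\le m).
\end{equation}

Following \cite{HM}, a \emph{flagging set} for $u$ is a sequence of pairs of positive integers
$(p_i,q_i)$, $1\le i\le d$, which contains $\Ess(u)$ and satisfies
\[
p_1\le\dots\le p_d,\qquad q_1\ge\dots\ge q_d,\qquad p_i-r_u(p_i,q_i)=i .
\]
We need the following result of Hudson and Matsumura, with their second set of variables equal
to zero.

\begin{prop}[{\cite[Sections 3 and 5]{HM}}]\label{propHM}
If $(p_i,q_i)_{1\le i\le d}$ is a flagging set for a vexillary permutation $u$, then
$\lambda(u)=(\lambda_1,\dots,\lambda_d)$ with $\lambda_i=q_i-p_i+i$, and
\[
G_u=\det\Bigl(\sum_{k\ge0}\binom{i-j}{k}\beta^k\,G^{[p_i]}_{\lambda_i+j-i+k}\Bigr)_{1\le i,j\le d},
\]
where
\[
\sum_{k\in\ZZ}G_k^{[p]}z^k=\frac1{1+\beta z^{-1}}\prod_{h=1}^p\frac{1+\beta x_h}{1-x_hz}.
\]
\end{prop}

\begin{defn}
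Two permutations $u$ and $v$ are \emph{aligned} if there is an integer $s$ such that
$\Ess(u)\cup(\Ess(v)+(0,s))$ is a chain.
\end{defn}

Aligned permutations are vexillary. If $(p,q)\in\Ess(u)$, then $p$ is a descent of $u$ and $q$
is a descent of $u^{-1}$. This gives the following examples.

\begin{exm}\label{exmAligned}
Two vexillary permutations $u$ and $v$ are aligned in each of these cases.
\begin{enumerate}[(a)]
\item $\Ess(v)\subset\Ess(u)$; in particular, $u=v$.
\item Both are inverse Grassmannian, that is, $u^{-1}$ and $v^{-1}$ have at most one descent.
\item Every descent of $v$ is at most every descent of $u$. Up to exchanging $u$ and $v$, this
includes all pairs of Grassmannian permutations.
\item $\Ess(v)$ is a single box, so that $X_v$ is a Thom--Porteous locus.
\end{enumerate}
\end{exm}

For the rest of this section and the next, fix aligned permutations $u,v\in S_m$. After
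exchanging them if necessary we may assume $s\ge0$. If some $s>m$ works then so does $s=m$, so
we assume $0\le s\le m$. Put
\[
a=m+s,\qquad N=m+a,\qquad \lambda=\lambda(u),\qquad \mu=\lambda(v).
\]
Choose a lattice path from $(0,a)$ to $(m,0)$, with steps $(1,0)$ and $(0,-1)$, that passes
through $\Ess(u)$ and $\Ess(v)+(0,s)$. Number its steps $1,\dots,N$, and let
\[
j_1<j_2<\dots<j_a
\]
be the numbers of the steps $(0,-1)$. Define two subsets of $\{1,\dots,N\}$ by
\begin{equation}\label{eqIJ}
I=\{a+i-\lambda_i\mid 1\le i\le m\},\qquad J=\{m+i-\mu_i\mid 1\le i\le a\}.
\end{equation}
Let $U\in S_N$ have the values $a+1,\dots,N$ in increasing order in the positions $I$, and the
values $1,\dots,a$ in increasing order elsewhere. Define $V\in S_N$ in the same way, with $J$
and $m$ in place of $I$ and $a$. Both $U$ and $V$ are inverse Grassmannian.

\begin{lem}\label{lemSpec}
We have $G_u=R_{j_1}\cdots R_{j_a}G_U$ and $G_v=R_{j_1}\cdots R_{j_a}G_V$.
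\end{lem}

\begin{proof}
The claim for $u$ is clear if $u=1$, so assume $u\ne1$. Along the path, the function
$p-r_u(p,q)$ starts at $0$ and increases by $0$ or $1$ at each step. It increases at any step
that ends at a point $(p,q)\in\Ess(u)$. For a step $(1,0)$ this is because $u(p)>q$, and for a
step $(0,-1)$ it is because $u^{-1}(q+1)\le p$.

Let $d$ be the value of this function at the last point of $\Ess(u)$; this is the number of
nonzero parts of $\lambda$. For $1\le i\le d$ let $(p_i,q_i)$ be the first point of the path at
which the value is $i$. By the previous paragraph these points form a flagging set for $u$. The
point $(p_i,q_i)$ is reached after
\[
P_i=p_i+a-q_i=a+i-\lambda_i
\]
steps, exactly $p_i$ of which are steps $(1,0)$.

By the definition of $U$, the pairs $(P_i,a)$ for $1\le i\le d$ form a flagging set for $U$, and
so $\lambda(U)=\lambda$. The ring homomorphism $R_{j_1}\cdots R_{j_a}$ sets
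$x_{j_1},\dots,x_{j_a}$ to zero and renumbers the other variables. It therefore takes
$G_k^{[P_i]}$ to $G_k^{[p_i]}$, and the first identity follows from Proposition \ref{propHM}.

For $v$ use the same argument with the path translated by $(0,-s)$. This path starts at $(0,m)$,
so the $i$-th point of the resulting flagging set is reached after $m+i-\mu_i$ steps.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The product formula}\label{SecMain}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The rule counts walks on two kinds of \emph{states}. For a state $\gamma$, certain indices
$i\in\{1,\dots,N-1\}$ are \emph{active}, and each active index produces a new state
$\gamma\cdot i$.

\begin{defn}\label{defClan}
A \emph{clan} is an involution $\sigma\in S_N$ with a sign $+$ or $-$ on each fixed point. An
index $i$ is active if $\sigma(i)<\sigma(i+1)$ and $i,i+1$ are not fixed points of the same
sign. If $i,i+1$ are fixed points of opposite signs, then $\gamma\cdot i$ is obtained by making
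them a $2$-cycle. For any other active index, $\gamma\cdot i$ is obtained by conjugating by
$s_i$, the signs moving with the fixed points. A clan is \emph{final} if it has no active index.
\end{defn}

\begin{defn}\label{defMarked}
A \emph{marked permutation} is a permutation $y\in S_N$, in one-line notation, some of whose
entries are marked. An index $i$ is active in the following two cases.
\begin{enumerate}[(i)]
\item $y(i)>y(i+1)$. Then $\gamma\cdot i$ is obtained by exchanging these two entries together
with their marks.
\item $y(i)<y(i+1)$, the entry $y(i)$ is unmarked, and $y(i+1)$ is marked. Then $\gamma\cdot i$
is obtained by marking $y(i)$.
\end{enumerate}
The only \emph{final} marked permutation is the identity with all entries marked. We write
$y^{[j]}$ for $y$ with the entries in positions $j,j+1,\dots,N$ marked.
\end{defn}

Fix a sorting word for each element of $S_N$, say the lexicographically first one.

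\begin{defn}
Let $\gamma$ be a state, and let $(i_1,\dots,i_L)$ be the sorting word of $y\in S_N$. A
\emph{walk from $\gamma$ along $y$} is a sequence of states
$\gamma=\gamma_0,\gamma_1,\dots,\gamma_L$ such that $\gamma_L$ is final and, for every $k$,
\[
i_k\text{ is active for }\gamma_{k-1}\qquad\text{and}\qquad
\gamma_k\in\{\gamma_{k-1},\ \gamma_{k-1}\cdot i_k\}.
\]
A step with $\gamma_k=\gamma_{k-1}$ is a \emph{pause}. The number of walks is denoted by
$n(\gamma,y)$.
\end{defn}

We now define the initial clan. With $I$ and $J$ as in \eqref{eqIJ}, write a word of length $N$
whose $p$-th letter is $+$ if $p\in I\setminus J$, is $-$ if $p\in J\setminus I$, is a closing
bracket if $p\in I\cap J$, and is an opening bracket otherwise. Put $[p]=\{1,\dots,p\}$. By
\eqref{eqStair}, both $|I\cap[p]|$ and $|J\cap[p]|$ are at most $p/2$ when $p\le 2m$. When
$p>2m$ they are at most $m$ and $p-m$ respectively. Hence $|I\cap[p]|+|J\cap[p]|\le p$, with
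equality for $p=N$, which says that the brackets are balanced. Let $\gamma(u,v)$ be the clan
with these signs whose $2$-cycles are the matching pairs of brackets.

\begin{thm}\label{thmMain}
Let $u,v\in S_m$ be aligned, and let $a$, $N$ and $j_1,\dots,j_a$ be as in Section
\ref{SecVex}. Let $w\in S_m$, and let $\widetilde w\in S_N$ be as in Lemma \ref{lemZero}. Then
\begin{equation}\label{eqMain}
c_{u,v}^w=\sum_{\substack{y_0,y_1,\dots,y_a\in S_N\\ y_a=\widetilde w}}
n\bigl(\gamma(u,v),y_0\bigr)\prod_{t=1}^a n\bigl(y_{t-1}^{[j_t]},\,y_t\bigr).
\end{equation}
In other words, $c_{u,v}^w$ counts the sequences $y_0,\dots,y_a=\widetilde w$ equipped with a
walk from $\gamma(u,v)$ along $y_0$ and, for each $t\ge1$, a walk from $y_{t-1}^{[j_t]}$ along
$y_t$. The total number of pauses in these walks is always $\ell(w)-\ell(u)-\ell(v)$.
\end{thm}

Since $m$ can be taken as large as we like, the theorem gives every term of \eqref{eqC}.

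%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Multiplicity-free subvarieties}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this subsection $X=G/B$ is arbitrary. A subvariety $Y\subset X$ is \emph{multiplicity-free}
if $[Y]=\sum_{w\in\mathcal A(Y)}[X_w]$ in $H^*(X)$ for some set $\mathcal A(Y)$. Brion's theorem
\cite{BrMF} states that such a $Y$ has a flat degeneration in $X$ to the reduced union of the
$X_w$ with $w\in\mathcal A(Y)$.

\begin{lem}\label{lemSweep}
If $Y$ is multiplicity-free, then so is $Y^{(i)}$, and $\pi_i[\OO_Y]=[\OO_{Y^{(i)}}]$. Moreover
$\partial_i[Y]$ equals $[Y^{(i)}]$ if $Y^{(i)}\ne Y$, and is zero otherwise.
\end{lem}

\begin{proof}
If $Y^{(i)}=Y$, then $p_{i*}[Y]=0$. Otherwise $Y\to p_i(Y)$ is generically finite, of some
degree $e$, and $\partial_i[Y]=e[Y^{(i)}]$. By (F2) the left side is a sum of distinct Schubert
classes. So $e=1$ and $Y^{(i)}$ is multiplicity-free.

By Brion's theorem, (F3) and (F1), the number $\chi([\OO_Y]\cdot[\OO_{Z_z}])$ is $1$ if $z\ge w$
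for some $w\in\mathcal A(Y)$, and is $0$ otherwise. The first case occurs exactly when
$[Y]\cdot[Z_z]\neq0$ in $H^*(X)$. By Kleiman's transversality theorem we obtain, for general
$g\in G$,
\begin{equation}\label{eqMeet}
\chi([\OO_Y]\cdot[\OO_{Z_z}])=
\begin{cases}1&\text{if }Y\cap gZ_z\ne\emptyset,\\0&\text{otherwise.}\end{cases}
\end{equation}
Now $Z_z^{(i)}$ is again an opposite Schubert variety, and $Y$ meets $gZ_z^{(i)}$ if and only if
$Y^{(i)}$ meets $gZ_z$. Using (F2), and \eqref{eqMeet} for both $Y$ and $Y^{(i)}$, we get
\[
\chi(\pi_i[\OO_Y]\cdot[\OO_{Z_z}])=\chi([\OO_Y]\cdot[\OO_{Z_z^{(i)}}])
=\chi([\OO_{Y^{(i)}}]\cdot[\OO_{Z_z}])
\]
for every $z$. By (F1), $\pi_i[\OO_Y]=[\OO_{Y^{(i)}}]$.
\end{proof}

\begin{prop}\label{propWalk}
Let $Y\subset X$ be multiplicity-free, and let $(i_1,\dots,i_L)$ be a sorting word for $w$. The
coefficient of $[\OO_{X_w}]$ in $[\OO_Y]$ is $(-1)^{L-\operatorname{codim}Y}$ times the number
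of sequences $Y=Y_0,Y_1,\dots,Y_L=X$ such that
\[
Y_{k-1}^{(i_k)}\ne Y_{k-1}\qquad\text{and}\qquad Y_k\in\{Y_{k-1},\,Y_{k-1}^{(i_k)}\}
\qquad(1\le k\le L).
\]
In each such sequence, $Y_k=Y_{k-1}$ for exactly $L-\operatorname{codim}Y$ values of $k$.
\end{prop}

\begin{proof}
By Lemma \ref{lemSweep}, $\bpi_i[\OO_Y]=[\OO_{Y^{(i)}}]-[\OO_Y]$, which vanishes if
$Y^{(i)}=Y$. Expand \eqref{eqCoef} by applying this identity $L$ times. The terms are indexed by
the sequences satisfying the displayed conditions, and each index with $Y_k=Y_{k-1}$ contributes
a factor $-1$. The rank of $[\OO_{Y_L}]$ is $1$ if $Y_L=X$ and is $0$ otherwise. Finally, each
step with $Y_k\ne Y_{k-1}$ raises the dimension by one, so a sequence ending at $X$ has exactly
$\operatorname{codim}Y$ such steps.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Two families of orbit closures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
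\begin{lem}\label{lemOrbit}
Let $\Gamma\subset GL_N$ be the stabilizer of a collection of subspaces of $\CC^N$, and suppose
that $\Gamma$ has finitely many orbits on $\Fl_N$. Then every orbit closure is
multiplicity-free.
\end{lem}

\begin{proof}
The stabilizer of any collection of subspaces is an open subset of a linear space of matrices,
so it is connected. In particular the orbit closures are irreducible. Let $Y$ be the closure of
an orbit $O$, and suppose $Y^{(i)}\ne Y$. Then $Y^{(i)}$ is irreducible and $\Gamma$-stable,
hence an orbit closure. Each nonempty fiber of $p_i|_O$ is finite, and is a single orbit of the
stabilizer in $\Gamma$ of a partial flag. That stabilizer is connected, so the fiber is a point.
Thus $\partial_i[Y]=[Y^{(i)}]$.

It follows that every composite of the operators $\partial_i$ sends $[Y]$ to zero or to the
class of an orbit closure. If $\ell(w)=\operatorname{codim}Y$, the coefficient of $[X_w]$ in
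$[Y]$ is $\partial_{i_L}\cdots\partial_{i_1}[Y]\in H^0(\Fl_N)$ for a sorting word of $w$. It is
therefore $0$ or $1$.
\end{proof}

\begin{prop}\label{propClan}
In $K(\Fl_N)$ we have
\[
G_UG_V=\sum_{y\in S_N}(-1)^{\ell(y)-\ell(U)-\ell(V)}\,n(\gamma(u,v),y)\,G_y .
\]
Each walk counted here has $\ell(y)-\ell(U)-\ell(V)$ pauses.
\end{prop}

\begin{proof}
Write $\CC^N=A\oplus A'$, where $A=K_a$ and $A'=\langle e_1,\dots,e_a\rangle$, and let
$\Gamma=GL(A)\times GL(A')$. We recall the description of the $\Gamma$-orbits on $\Fl_N$ from
\cite{MO,Ya}; see also \cite{Wy}.
\begin{itemize}
\item The orbits $O_\gamma$ are indexed by the clans in which the number of signs $+$ minus the
number of signs $-$ is $m-a$.
\item On $O_\gamma$, the dimension of $F_p\cap A$ jumps at $p$ exactly when $p$ has the sign $+$
or is the larger element of a $2$-cycle. The same holds for $A'$ with the sign $-$.
\item Up to a constant independent of $\gamma$, the dimension of $O_\gamma$ is $\sum(j-i)$,
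summed over the $2$-cycles $i<j$, minus the number of crossing pairs of $2$-cycles.
\item The closure $Y_\gamma$ of $O_\gamma$ satisfies $Y_\gamma^{(i)}=Y_{\gamma\cdot i}$ if $i$
is active, and $Y_\gamma^{(i)}=Y_\gamma$ otherwise.
\end{itemize}
By the last property, $\gamma$ is final if and only if $Y_\gamma=\Fl_N$.

Let $Y$ be the set of flags such that, for all $p$,
\[
\dim(F_p\cap A)\ge|I\cap[p]|,\qquad \dim(F_p\cap A')\ge|J\cap[p]| .
\]
The first conditions define $X_U$. The second define the translate of $X_V$ attached to the
opposite flag. The set $Y$ contains $O_{\gamma(u,v)}$, so by (F4) it is a subvariety with
$[\OO_Y]=G_UG_V$. Being $\Gamma$-stable, it has a dense orbit.

The locus in $Y$ where all the inequalities are equalities is open and contains
$O_{\gamma(u,v)}$, so it contains the dense orbit. All orbits in this locus have the same signs,
and the same sets of smaller and of larger elements of $2$-cycles. Thus $\sum(j-i)$ is the same
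for all of them, and the one of largest dimension is the unique one without crossings. Hence
$Y=Y_{\gamma(u,v)}$. The result follows from Lemma \ref{lemOrbit} and Proposition
\ref{propWalk}.
\end{proof}

The second family consists of the orbits for a flag and a hyperplane. These were classified in
\cite{MWZ}; we derive the little that we need. A different positive rule for the following
product is contained in \cite{LeS}.

\begin{prop}\label{propMarked}
For $y\in S_N$ and $1\le j\le N$, we have in $K(\Fl_N)$
\[
x_1\cdots x_{j-1}\,G_y=\sum_{z\in S_N}(-1)^{\ell(z)-\ell(y)-j+1}\,n(y^{[j]},z)\,G_z .
\]
Each walk counted here has $\ell(z)-\ell(y)-j+1$ pauses.
\end{prop}

\begin{proof}
Let $\theta$ be the last coordinate function on $\CC^N$, and let $\Gamma$ be the stabilizer of
the flag $K_\bullet$ and the hyperplane $\ker\theta$.

\emph{Orbits.} A flag $F_\bullet$ lies in the open cell of $X_z$ if and only if it has an
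\emph{adapted basis} $f_1,\dots,f_N$, that is, a basis with
\[
F_p=\langle f_1,\dots,f_p\rangle,\qquad K_q=\langle f_i\mid z(i)>q\rangle .
\]
Put
\[
M_i=F_i\cap K_{z(i)-1}=\langle f_h\mid h\le i,\ z(h)\ge z(i)\rangle,
\]
and let $S$ be the set of $i$ such that $\theta|_{M_i}\ne0$. The pair $(z,S)$ is
$\Gamma$-invariant, and we regard it as the permutation $z$ marked in the positions $S$. The set
$S$ contains $z^{-1}(N)$. It is also \emph{closed}, by which we mean that $h\in S$, $h<i$ and
$z(h)>z(i)$ imply $i\in S$. For any adapted basis, $S$ is the smallest closed set containing
$\{i\mid\theta(f_i)\ne0\}$.

Replacing each $f_i$ by a general vector of $M_i$ and rescaling, we get an adapted basis with
$\theta(f_i)=1$ for $i\in S$ and $\theta(f_i)=0$ otherwise. Call such a basis
\emph{normalized}. If two flags have the same pair $(z,S)$, the linear map that matches their
normalized bases lies in $\Gamma$. So $(z,S)$ determines the orbit. Every closed set $S$
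containing $z^{-1}(N)$ occurs, because the stabilizer of $K_\bullet$ acts transitively on the
linear forms that do not vanish on $K_{N-1}$. The dense orbit is the identity with all entries
marked.

\emph{Moves.} Let $F_\bullet$ have the invariant $\gamma=(z,S)$ and a normalized basis, and let
$Y_\gamma$ be the closure of its orbit. Then $Y_\gamma^{(i)}$ is the closure of the orbit of a
general flag in the fiber of $p_i$ through $F_\bullet$. Write $\{f_i,f_{i+1}\}=\{g,g'\}$, where
$g$ belongs to the larger of the values $z(i)$, $z(i+1)$. A general flag in the fiber has an
adapted basis with $g'+tg$ in position $i$ and $g$ in position $i+1$, where $t$ is general and
the other vectors are unchanged. The two values now appear in increasing order. There are three
cases.
\begin{itemize}
\item Suppose $z(i)>z(i+1)$. As $S$ is closed, $\theta(g)\ne0$ implies $\theta(g')\ne0$. So the
support of $\theta$ on the new basis is $s_iS$. This set is closed for $zs_i$, and the new
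invariant is $(zs_i,s_iS)$.
\item Suppose $z(i)<z(i+1)$, $i\notin S$ and $i+1\in S$. The new support is $S\cup\{i\}$. It is
closed, since an entry to the right of $z(i)$ and smaller than it is also to the right of
$z(i+1)$ and smaller than it. The new invariant is $(z,S\cup\{i\})$.
\item In the remaining case neither the permutation nor the support changes.
\end{itemize}
Thus $Y_\gamma^{(i)}=Y_{\gamma\cdot i}$ if $i$ is active in the sense of Definition
\ref{defMarked}, and $Y_\gamma^{(i)}=Y_\gamma$ otherwise.

\emph{The product.} The condition $F_{j-1}\subset\ker\theta$ defines a Schubert variety for the
flag opposite to $K_\bullet$. It is the zero locus of a regular section of $F_{j-1}^\vee$, so
its class is $x_1\cdots x_{j-1}$. Let $Y$ be its intersection with $X_y$. By (F4),
$[\OO_Y]=x_1\cdots x_{j-1}G_y$.

If $y^{-1}(N)<j$, every flag in $X_y$ has $K_{N-1}\subset F_{j-1}$, so $Y$ is empty. In this
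case the entry $N$ of $y^{[j]}$ is unmarked. No move can mark it, so there are no walks, and
both sides vanish.

If $y^{-1}(N)\ge j$, then $y^{[j]}$ is the invariant of an orbit. This orbit is the subset of
$Y$ where $F_\bullet$ lies in the open cell of $X_y$ and $\theta|_{M_i}\ne0$ for all $i\ge j$.
It is open in $Y$, hence dense by (F4). Lemma \ref{lemOrbit} and Proposition \ref{propWalk}
complete the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem \ref{thmMain}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Each $R_j$ is a ring homomorphism, so Lemmas \ref{lemSpec} and \ref{lemZero} give
\[
[G_w](G_uG_v)=[G_w]\,R_{j_1}\cdots R_{j_a}(G_UG_V)
=[G_{\widetilde w}]\Bigl(G_UG_V\prod_{t=1}^ax_1\cdots x_{j_t-1}\Bigr).
\]
Since $\widetilde w\in S_N$, the last coefficient can be computed in $K(\Fl_N)$. Expand $G_UG_V$
by Proposition \ref{propClan}, and then multiply by the $a$ monomials one at a time using
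Proposition \ref{propMarked}. The result is the right side of \eqref{eqMain}, with each
collection of walks weighted by $(-1)^e$, where $e$ is its total number of pauses. By the same
two propositions,
\[
e=\ell(\widetilde w)-\ell(U)-\ell(V)-\sum_{t=1}^a(j_t-1).
\]
We have $\ell(U)=|\lambda|=\ell(u)$ and $\ell(V)=|\mu|=\ell(v)$. The proof of Lemma
\ref{lemZero} shows that $\ell(\widetilde w)=\ell(w)+\sum_t(j_t-1)$. Hence
$e=\ell(w)-\ell(u)-\ell(v)$. Comparing with \eqref{eqC} at $\beta=-1$ proves the theorem. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Products of vexillary Grothendieck polynomials}\label{SecGro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We first illustrate the two kinds of walks.

\begin{exm}
Take $u=v=21$, $m=2$ and $s=0$. Then $I=J=\{2,4\}$ and $U=V=1324$, and $\gamma(u,v)$ is the
involution $2143$. Its only active index is $2$, which leads to $3412$. There the active indices
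are $1$ and $3$, and both lead to the final clan $4321$. There is one walk for each of the
sorting words $(2,1)$, $(2,3)$ and $(2,1,3)$, and the last of these pauses at its second step.
Proposition \ref{propClan}, with $\beta$ restored, gives
\[
G_{1324}^2=G_{2314}+G_{1423}+\beta G_{2413}.
\]
\end{exm}

\begin{exm}
Indicate marks by bars. The state $132^{[2]}$ is $1\bar3\bar2$. Its walks for the sorting words
$(1,2)$, $(2,1)$ and $(1,2,1)$ are, respectively,
\begin{gather*}
1\bar3\bar2\to\bar1\bar3\bar2\to\bar1\bar2\bar3,\qquad
1\bar3\bar2\to1\bar2\bar3\to\bar1\bar2\bar3,\\
1\bar3\bar2\to1\bar3\bar2\to1\bar2\bar3\to\bar1\bar2\bar3 .
\end{gather*}
Accordingly $x_1G_{132}=G_{312}+G_{231}+\beta G_{321}$.
\end{exm}

\begin{cor}
The function that takes permutations $u,v,w$ in one-line notation to $c_{u,v}^w$ if $u$ and $v$
are aligned, and to $0$ otherwise, is in $\#\mathrm P$. In particular, all the coefficients
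$c_{u,v}^w$ are in $\#\mathrm P$ for
\begin{enumerate}[(a)]
\item the square of a vexillary Grothendieck polynomial;
\item the product of two inverse Grassmannian Grothendieck polynomials;
\item the product of a vexillary Grothendieck polynomial and a Thom--Porteous class.
\end{enumerate}
\end{cor}

\begin{proof}
Let $u,v,w\in S_m$. Trying all $s$ with $|s|\le m$, we decide in polynomial time whether $u$ and
$v$ are aligned, and if so we choose $s$ and a path by a fixed procedure. We have $N\le3m$. An
object counted by \eqref{eqMain} is encoded uniquely by the permutations $y_0,\dots,y_a$ and by
one bit for each step of each walk, recording whether that step is a pause. There are at most
$(a+1)\binom N2$ steps. The lexicographically first sorting word is found by repeatedly removing
the first descent, and the conditions of Definitions \ref{defClan} and \ref{defMarked} are
checked step by step. The three special cases follow from Example \ref{exmAligned}.
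\end{proof}

\begin{rem}
For a partition $\nu$, the monomial $x^\nu$ is a product of monomials $x_1\cdots x_{j-1}$, one
for each column of $\nu$. Appending one further walk for each column, by Proposition
\ref{propMarked}, extends the rule to the products $x^\nu G_uG_v$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalization to other Lie types}\label{SecTypes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Proposition \ref{propWalk} holds for every $G/B$. It shows that any multiplicity-free product in
cohomology determines a positive formula for the corresponding product in $K$-theory.

\begin{thm}
Let $u,v$ be elements of the Weyl group of $G$ such that $f_0=[X_u]\cdot[X_v]$ is a sum of
distinct Schubert classes in $H^*(G/B)$. Let $(i_1,\dots,i_L)$ be a sorting word for $w$. The
coefficient of $[\OO_{X_w}]$ in $[\OO_{X_u}]\cdot[\OO_{X_v}]$ is $(-1)^{\ell(w)-\ell(u)-\ell(v)}$
times the number of sequences $f_0,f_1,\dots,f_L=1$ in $H^*(G/B)$ such that
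\[
\partial_{i_k}f_{k-1}\ne0\qquad\text{and}\qquad
f_k\in\{f_{k-1},\,\partial_{i_k}f_{k-1}\}\qquad(1\le k\le L).
\]
\end{thm}

\begin{proof}
Let $Y$ be the intersection of $X_u$ with the opposite translate of $X_v$. If $Y$ is empty, then
both products vanish and there are no such sequences. Otherwise (F4) shows that $Y$ is a
multiplicity-free subvariety with $[Y]=f_0$ and $[\OO_Y]=[\OO_{X_u}]\cdot[\OO_{X_v}]$. By Lemma
\ref{lemSweep}, the assignment $f_k=[Y_k]$ is a bijection from the sequences in Proposition
\ref{propWalk} to the sequences in the statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} D.~Anderson, \emph{$K$-theoretic Chern class formulas for vexillary degeneracy
loci}, Adv. Math. 350 (2019).

\bibitem{BS} N.~Bergeron and F.~Sottile, \emph{Schubert polynomials, the Bruhat order, and the
geometry of flag manifolds}, Duke Math. J. 95 (1998).

\bibitem{BrPos} M.~Brion, \emph{Positivity in the Grothendieck group of complex flag
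varieties}, J. Algebra 258 (2002).

\bibitem{BrMF} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp.
Math. 331, Amer. Math. Soc., 2003.

\bibitem{BrLec} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in
Cohomological Studies of Algebraic Varieties, Birkh\"auser, 2005.

\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius Splitting Methods in Geometry and
Representation Theory}, Birkh\"auser, 2005.

\bibitem{Bu} A.~S.~Buch, \emph{A Littlewood--Richardson rule for the $K$-theory of
Grassmannians}, Acta Math. 189 (2002).

\bibitem{CFXY} Y.~Chen, N.~J.~Y.~Fan, R.~Xiong and M.~Yao, \emph{Equivariant Schubert calculus
for inverse Grassmannian permutations}, arXiv:2607.16797.

\bibitem{Fu} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal
formulas}, Duke Math. J. 65 (1992).

\bibitem{FL} W.~Fulton and A.~Lascoux, \emph{A Pieri formula in the Grothendieck ring of a flag
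bundle}, Duke Math. J. 76 (1994).

\bibitem{HY} R.~Hodges and H.~Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem{HM} T.~Hudson and T.~Matsumura, \emph{Vexillary degeneracy loci classes in $K$-theory
and algebraic cobordism}, European J. Combin. 70 (2018).

\bibitem{Kn} A.~Knutson, \emph{Frobenius splitting and M\"obius inversion}, arXiv:0902.1930.

\bibitem{KM} A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math.
184 (2004).

\bibitem{KZ1} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability I:
invariant trilinear forms}, arXiv:1706.10019.

\bibitem{KZ3} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability III:
separated descents}, arXiv:2306.13855.

\bibitem{KK} B.~Kostant and S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag
varieties}, J. Differential Geom. 32 (1990).

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Structure de Hopf de l'anneau de
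cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux}, C. R. Acad. Sci.
Paris 295 (1982).

\bibitem{LRS} C.~Lenart, S.~Robinson and F.~Sottile, \emph{Grothendieck polynomials via
permutation patterns and chains in the Bruhat order}, Amer. J. Math. 128 (2006).

\bibitem{LeS} C.~Lenart and F.~Sottile, \emph{A Pieri-type formula for the $K$-theory of a flag
manifold}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{MWZ} P.~Magyar, J.~Weyman and A.~Zelevinsky, \emph{Multiple flag varieties of finite
type}, Adv. Math. 141 (1999).

\bibitem{MO} T.~Matsuki and T.~\={O}shima, \emph{Embeddings of discrete series into principal
series}, in The Orbit Method in Representation Theory, Birkh\"auser, 1990.

\bibitem{PW} O.~Pechenik and A.~Weigandt, \emph{An inverse Grassmannian Littlewood--Richardson
rule and extensions}, Forum Math. Sigma 12 (2024).

\bibitem{ST} H.~Spink and V.~Tewari, \emph{A nonnegative formula for Schubert structure
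constants}, arXiv:2612.18835.

\bibitem{Wy} B.~J.~Wyser, \emph{Schubert calculus of Richardson varieties stable under
spherical Levi subgroups}, J. Algebraic Combin. 38 (2013).

\bibitem{Ya} A.~Yamamoto, \emph{Orbits in the flag variety and images of the moment map for
classical groups I}, Represent. Theory 1 (1997).

\end{thebibliography}
\end{document}
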